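# A Least Squares Analysis of Empirical Bayes Estimation by Stein's Discrepancy in the Poisson and Binomial Models

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short analysis of the nonparametric empirical Bayes (NEB) estimator of Banerjee, Liu, Mukherjee and Sun (2019). Their main theorem says that NEB approaches the Bayes rule at rate $n^{-1/2}$, up to logarithms, both in the maximum norm and in average loss. That theorem is false as stated, so we prove a corrected version and give counterexamples that explain the corrections. In the Poisson model, no estimator satisfies the maximum norm claim. The loss claim holds, at a better rate, once the shrinkage factors have an explicit lower bound. In the Binomial model, NEB is inconsistent, but both claims hold at rate $n^{-1/2}$ after one boundary term is deleted from its criterion. The proof treats the criterion as least squares and uses only Parseval's identity, the triangle inequality and elementary moment bounds.

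## 1. Introduction

The formula of Robbins (1956) expresses the Bayes estimate of a Poisson mean through a ratio of marginal probabilities. Empirical versions of this ratio are erratic at rare counts, which has motivated smoothing and shape constraints (Brown et al., 2013; Koenker and Mizera, 2014). Banerjee et al. (2019), henceforth BLMS, estimate the ratio directly by minimizing a kernelized Stein's discrepancy (KSD) under linear constraints.

Their theory concerns the model

$$
\theta_i\stackrel{i.i.d.}{\sim}G,\qquad \mathbb P(Y_i=y\mid\theta_i)=\frac{a_y\theta_i^y}{g(\theta_i)},\qquad i=1,\dots,n, \tag{1}
$$

with independent pairs $(\theta_i,Y_i)$ and an unknown prior $G$ on $(0,\infty)$. Here $a_y=1/y!$ (Poisson) or $a_y=\binom my$ (Binomial, with $\theta$ the odds). The loss is that of Clevenson and Zidek (1975),

$$
\mathcal L_n(\boldsymbol\theta,\boldsymbol\delta)=\frac1n\sum_{i=1}^n\ell(\theta_i,\delta_i),\qquad \ell(\theta,\delta)=\frac{(\theta-\delta)^2}{\theta}.
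$$

The main result of BLMS, their Theorem 3A, compares the NEB estimator $\hat{\boldsymbol\delta}$, at a data-driven bandwidth, with the Bayes rule $\boldsymbol\delta^\pi$. Under Assumptions (A1)–(A3) below, it asserts for both models and all $c_n=o(\sqrt n/\log^4n)$ that

$$
c_n\|\hat{\boldsymbol\delta}-\boldsymbol\delta^\pi\|_\infty=o_p(1), \tag{2}
$$

$$
\mathbb P\{\mathcal L_n(\boldsymbol\theta,\hat{\boldsymbol\delta})\ge\mathcal L_n(\boldsymbol\theta,\boldsymbol\delta^\pi)+\eta/c_n\}\to0\quad\text{for every }\eta>0. \tag{3}
$$

It is derived from their Theorem 1, on the criterion, and their Theorem 2A, on the shrinkage factors. We refer throughout to the arXiv version of October 2019. We have not checked the statements in the 2021 journal version.

**Theorem 3A cannot be proved at full strength, because it is false.** The table records what fails and what we prove in its place.

| Claim of BLMS | As stated | Proved here |
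|---|---|---|
| Theorem 1 | True | Same hypotheses, better rate (Theorem 1) |
| Theorem 2A | False (Propositions 1, 2) | Rate $n^{-1/2}$ in a frequency-weighted norm, with the Binomial criterion corrected (Theorem 2) |
| (2), Poisson | Attained by no estimator (Proposition 1) | Mean absolute error in place of the maximum, given a lower bound on the shrinkage factors (Theorem 3a) |
| (3), Poisson | False if the factors are merely positive (Proposition 3) | (3) at a better rate, given that lower bound (Theorem 3a) |
| (2) and (3), Binomial | False (Proposition 2) | Both at rate $n^{-1/2}$, with the criterion corrected (Theorem 3b) |

The only earlier argument we know for this estimator is that of BLMS, and ours is simpler in three respects. First, we compare the fitted and true ratios within the empirical criterion, so the main proof needs no population criterion and no V-statistic approximation. Second, the resulting bound is free of the bandwidth. It therefore covers every selection rule, with no perturbation analysis, covering argument or risk estimate. Finally, it does not assume (A1), (A3) or the growth condition (A4) of BLMS. The whole proof of the corrected theorem is in Appendices B.1–B.3.

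The ingredients are known. The KSD was written as a squared norm by Liu et al. (2016) and Chwialkowski et al. (2016), and adapted to discrete data by Yang et al. (2018). Fourier bounds such as Lemma 1 are classical in radial basis function interpolation (Narcowich and Ward, 1991; Baxter, 1992). Our Binomial correction is the usual endpoint condition for discrete Stein operators (Ley and Swan, 2012). Comparing a minimizer with the truth is the standard basic inequality of least squares.

An alternative line of work bounds the Poisson regret of other estimators. Rates of order $n^{-1}$, up to logarithms, are known for Robbins' rule (Brown et al., 2013; Polyanskiy and Wu, 2021), minimum distance rules (Jana et al., 2022) and monotone empirical risk minimization (Jana et al., 2023). The last is the closest in spirit to our argument; see also Ghosh et al. (2025) and the preprint arXiv:2612.48985. Those rates are faster than ours, but they do not apply to the KSD program, and we do not use them.

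Section 2 rewrites the estimator, Section 3 states the positive results, and Section 4 gives the counterexamples. The squared error loss and all proofs are treated in the Appendices.

## 2. A Least Squares Framework for the NEB Estimator

We recall the Bayes rule in Section 2.1, rewrite the convex program in Section 2.2, and specify its constraints in Section 2.3. Bold symbols such as $\boldsymbol w_p$ denote the vector of values of a function at $Y_1,\dots,Y_n$.

### 2.1 The Bayes rule

Let $p$ be the marginal mass function of $Y$ and $\hat p$ its empirical version, with $p(-1)=\hat p(-1)=0$. For $y\ge1$ in the support, put

$$
\nu_y=\frac{a_{y-1}}{a_y},\qquad w_p(y)=\frac{p(y-1)}{p(y)},\qquad \delta^\pi(y)=\frac{\nu_y}{w_p(y)},
$$

and let $w_p(0)=\delta^\pi(0)=0$. In the Poisson model $\nu_y=y$. Integrating the identity $\nu_y\,p(y\mid\theta)=\theta\,p(y-1\mid\theta)$ against $\theta^{-1}dG$ and against $dG$ gives

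$$
\mathbb E(\theta^{-1}\mid Y=y)=\frac1{\delta^\pi(y)},\qquad \mathbb E(\theta\mid Y=y-1)=\delta^\pi(y). \tag{4}
$$

By (4) and Jensen's inequality, $\delta^\pi$ is nondecreasing.

### 2.2 The convex program as least squares

Let $\mathcal K_\lambda(y,z)=e^{-(y-z)^2/(2\lambda)}$, where $\lambda$ lies in a compact set $\Lambda\subset(0,\infty)$. For sequences indexed by $\{0,1,\dots\}$, write

$$
\langle u,v\rangle_\lambda=\sum_{y,z}u(y)\mathcal K_\lambda(y,z)v(z),\qquad \|v\|_\lambda^2=\langle v,v\rangle_\lambda .
$$

**Lemma 1.** *There are constants $0<\alpha\le\beta<\infty$, depending only on $\Lambda$, such that $\alpha\|v\|_2\le\|v\|_\lambda\le\beta\|v\|_2$ for all $v\in\ell^2$ and $\lambda\in\Lambda$.*

Let $\mathbf e_y$ be the $y$th unit vector. For a candidate ratio $w$, put $h=1-w$ and

$$
\xi_w(y)=\mathbf e_{y+1}-w(y)\mathbf e_y=h(y)\mathbf e_y+(\mathbf e_{y+1}-\mathbf e_y).
$$

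With $\Delta$ the forward difference, the Stein kernel of BLMS is

$$
\kappa_\lambda(y,z)=\{h(y)h(z)+h(y)\Delta_z+h(z)\Delta_y+\Delta_y\Delta_z\}\mathcal K_\lambda(y,z)=\langle\xi_w(y),\xi_w(z)\rangle_\lambda .
$$

Their criterion $\hat{\mathbb M}_{\lambda,n}(w)=n^{-2}\sum_{i,j}\kappa_\lambda(Y_i,Y_j)$ is therefore

$$
\hat{\mathbb M}_{\lambda,n}(w)=\|\hat r_w\|_\lambda^2,\qquad \hat r_w=\frac1n\sum_{i=1}^n\xi_w(Y_i),\qquad \hat r_w(y)=\hat p(y-1)-\hat p(y)w(y). \tag{5}
$$

**Definition 1 (NEB estimator).** Let $\mathcal W_n$ be a nonempty closed convex set, determined by $\boldsymbol Y$, of functions on the observed values, with $w(0)=0$. Let $\hat w_\lambda$ minimize (5) over $\mathcal W_n$. The NEB rule is $\hat\delta_\lambda(y)=\nu_y/\hat w_\lambda(y)$ for $y\ge1$, with $\hat\delta_\lambda(0)=0$.

This is Definition 1A of BLMS, with their constraints for ties and zero counts built in. By Lemma 1 the minimizer exists and is unique.

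Since $p(y)w_p(y)=p(y-1)$ on the support,

$$
\mathbb E\,\xi_{w_p}(Y)=0\ \ \text{(Poisson)},\qquad \mathbb E\,\xi_{w_p}(Y)=p(m)\,\mathbf e_{m+1}\ \ \text{(Binomial)}. \tag{6}
$$

Thus the true Poisson ratio leaves a centered residual, while the Binomial residual is biased in one coordinate.

**Definition 2 (Corrected Binomial criterion).** Replace $\mathbf e_{m+1}$ by $0$ in $\xi_w$. Equivalently, set $\mathcal K_\lambda(y,z)=0$ whenever $y$ or $z$ equals $m+1$.

### 2.3 Constraints and bandwidth

We use two conditions on the feasible set.

- **(C1)** With probability tending to one, $w_p$, restricted to the observed values, belongs to $\mathcal W_n$.
- **(C2)** For a deterministic $d_n>0$, every $w\in\mathcal W_n$ satisfies $w(y)\ge d_n$ at all observed $y\ge1$.

Both are implicit in the proofs of BLMS. They use (C1) to compare the criterion at the minimizer and at the truth, and they treat $\inf_{\lambda,i}\hat w_\lambda(Y_i)$ as a positive constant.

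Let $\mathcal W_n^+(d_n)$ be the set defined by the floor in (C2) alone. Let $\mathcal W_n^\uparrow(d_n)$ be its subset on which $w(y)/\nu_y$ is nonincreasing over the observed $y\ge1$, so that the fitted rule is monotone. Both sets are given by known linear constraints. The next lemma shows that (C1) and (C2) place no further restriction on the prior.

**Lemma 2.** *In the Poisson model, suppose $\mathbb Ee^{\epsilon\theta}<\infty$ for some $\epsilon>0$. Then there is $c>0$ with $w_p(y)\ge c/\log(y+1)$ for all $y\ge1$, and both sets satisfy (C1) whenever $d_n\log\log n\to0$. In the Binomial model, $d_n\to0$ suffices.*

The bandwidth $\hat\lambda$ may be any $\Lambda$-valued function of $\boldsymbol Y$, including the risk-estimate minimizer of BLMS. We write $\hat w=\hat w_{\hat\lambda}$ and $\hat\delta=\hat\delta_{\hat\lambda}$.

**Remark 1.** We resolve two misprints in BLMS as their text indicates. The cross term of their matrix formula is transposed relative to $\kappa_\lambda$, and we follow $\kappa_\lambda$, on which their theory is based. Their displayed monotonicity constraint has $y+1$ where their Bayes formula has $\nu_y=y$. Proposition 1 below does not depend on either reading.

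## 3. Theory

We treat the criterion in Section 3.1, the shrinkage factors in Section 3.2, and the estimator in Section 3.3. Probabilities refer to the joint law (1). The assumptions of BLMS are as follows.

- **(A1)** For the fixed ratio $w$ under consideration, $\mathbb E\kappa_\lambda(Y,Y')^2<\infty$ for all $\lambda\in\Lambda$, where $Y,Y'$ are independent draws from $p$.
- **(A2)** $\mathbb Ee^{\epsilon\theta}<\infty$ for some $\epsilon\in(0,1)$.
- **(A3)** For nonzero $\boldsymbol f$, there is $c>0$ with $\sum_{i,j}f(Y_i)\mathcal K_\lambda(Y_i,Y_j)f(Y_j)>c\|\boldsymbol f\|_2^2$ for all $\lambda\in\Lambda$.

**Remark 2.** BLMS write (A2) as $\limsup n^{-1}\sum_ie^{\epsilon\theta_i}<\infty$, which is equivalent by the strong law. Assumption (A3) always holds, since its left side equals $\|n\hat pf\|_\lambda^2\ge\alpha^2\|\boldsymbol f\|_2^2$.

In the Poisson model $\mathbb E(1+\epsilon)^Y=\mathbb Ee^{\epsilon\theta}$. So (A2), Markov's inequality and a union bound give

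$$
p(y)\le C(1+\epsilon)^{-y},\qquad \mathbb P\big(\max_iY_i>\tau_n\big)\to0,\qquad \tau_n=\Big\lceil\frac{2\log n}{\log(1+\epsilon)}\Big\rceil. \tag{7}
$$

In the Binomial model we take $\tau_n=m$.

### 3.1 Convergence of the KSD criterion

Let $\mathbb M_\lambda(w)=\mathbb E\kappa_\lambda(Y,Y')$.

**Theorem 1.** *In either model, under (A1) and (A2),*

$$
\sup_{\lambda\in\Lambda}\big|\hat{\mathbb M}_{\lambda,n}(w)-\mathbb M_\lambda(w)\big|=O_p\big(\sqrt{\tau_n/n}\big).
$$

This implies Theorem 1 of BLMS, whose rate is $\log^2n/\sqrt n$. None of our other results depends on it.

### 3.2 Convergence of the shrinkage factors

**Theorem 2.** *Assume (C1). In the Poisson model under (A2), and in the Binomial model with the corrected criterion,*

$$
\sup_{\lambda\in\Lambda}\ \sum_y\hat p(y)^2\{\hat w_\lambda(y)-w_p(y)\}^2=O_p(1/n).
$$

*Consequently, uniformly in $\lambda$, the error at each fixed $y$ in the support is $O_p(n^{-1/2})$, and*

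$$
n^{-1}\|\hat{\boldsymbol w}_\lambda-\boldsymbol w_p\|_1=O_p\big(\sqrt{\tau_n/n}\big).
$$

**Remark 3.** Theorem 2A of BLMS claims that $c_n\|\hat{\boldsymbol w}_\lambda-\boldsymbol w_p\|_2=o_p(1)$ whenever $c_n=o(\sqrt n/\log^2n)$. Its proof applies their Theorem 1, which concerns a fixed function, to the random minimizer. It then passes from the criterion to an unweighted distance. As (5) shows, the criterion sees $w(y)$ only through $\hat p(y)w(y)$, and $\hat p(y)$ can be as small as $1/n$.

### 3.3 Optimality of the NEB estimator

The following is the corrected main theorem.

**Theorem 3.** *Assume (C1), and let $\hat\lambda$ be any data-driven bandwidth.*

*(a) In the Poisson model, under (A2) and (C2),*

$$
\frac1n\|\hat{\boldsymbol\delta}-\boldsymbol\delta^\pi\|_1+\big|\mathcal L_n(\boldsymbol\theta,\hat{\boldsymbol\delta})-\mathcal L_n(\boldsymbol\theta,\boldsymbol\delta^\pi)\big|=O_p\Big(\frac{\log^{3/2}n}{d_n^2\sqrt n}\Big).
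$$

*In particular, (3) holds if $d_n\ge(\log n)^{-5/4}$.*

*(b) In the Binomial model with the corrected criterion, for every prior,*

$$
\|\hat{\boldsymbol\delta}-\boldsymbol\delta^\pi\|_\infty+\big|\mathcal L_n(\boldsymbol\theta,\hat{\boldsymbol\delta})-\mathcal L_n(\boldsymbol\theta,\boldsymbol\delta^\pi)\big|=O_p(n^{-1/2}).
$$

*In particular, both (2) and (3) hold.*

For example, take $d_n=(\log n)^{-1/2}$, with or without monotonicity. By Lemma 2, part (a) then gives the rate $\log^{5/2}n/\sqrt n$ for every prior satisfying (A2).

**Remark 4.** Mean squared errors follow from $\|v\|_2^2\le\|v\|_\infty\|v\|_1$. In the example just given, $\|\hat{\boldsymbol\delta}-\boldsymbol\delta^\pi\|_\infty\le\tau_n/d_n$ with probability tending to one, so

$$
n^{-1}\|\hat{\boldsymbol\delta}-\boldsymbol\delta^\pi\|_2^2=O_p(\log^4n/\sqrt n).
$$

Under monotonicity, $\hat w(y)\le y\hat w(1)$ and $w_p(y)\le yw_p(1)$, so also $n^{-1}\|\hat{\boldsymbol w}-\boldsymbol w_p\|_2^2=O_p(\log^{3/2}n/\sqrt n)$. We do not claim that these rates, or the loss rates, are optimal. The constants involve $\beta/\alpha$, which grows exponentially with $\max\Lambda$.

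## 4. Counterexamples

Each refutation below uses a prior satisfying (A2). Then (A3) holds by Remark 2. Also (A1) holds at $w_p$, because $\mathbb E\kappa_\lambda(Y,Y')^2\le\beta^4\{1+\mathbb Ew_p(Y)^2\}^2$, which is finite (Appendix B.2).

### 4.1 The maximum norm in the Poisson model

**Proposition 1.** *Let $\boldsymbol T_n=\boldsymbol T_n(Y_1,\dots,Y_n)\in\mathbb R^n$ be any sequence of statistics. There is a fixed prior with $\mathbb Ee^{\theta/2}<\infty$ such that*

$$
\limsup_n\mathbb P\{\|\boldsymbol T_n-\boldsymbol\delta^\pi\|_\infty\ge1/4\}>0.
$$

*There is also such a prior with $\limsup_n\mathbb P\{\|\boldsymbol T_n-\boldsymbol w_p\|_\infty\ge1/(4\log n)\}>0$.*

The first statement refutes (2), already for $c_n=1$. The second refutes Theorem 2A of BLMS for $c_n=\log n$. No change of estimator can repair either claim.

### 4.2 The boundary term in the Binomial model

**Proposition 2.** *Use the uncorrected criterion over $\mathcal W_n^+(d_n)$ or $\mathcal W_n^\uparrow(d_n)$. For every $m\ge1$ and every prior, there is $\eta>0$ such that $\|\hat{\boldsymbol w}-\boldsymbol w_p\|_\infty\ge\eta$ and $\|\hat{\boldsymbol\delta}-\boldsymbol\delta^\pi\|_\infty\ge\eta$ with probability tending to one. If $G$ is a point mass, (3) also fails for $c_n=1$.*

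For $m=1$ the bias is explicit: the unconstrained minimizer of (5) is $w(1)=\hat p(0)/\hat p(1)+e^{-1/(2\lambda)}$.

### 4.3 The lower bound on the shrinkage factors

**Proposition 3.** *In the Poisson model, let $G$ be standard exponential and $\mathcal W_n=\mathcal W_n^+(e^{-n})$. Then (C1) holds, yet*

$$
\liminf_n\mathbb P\{\mathcal L_n(\boldsymbol\theta,\hat{\boldsymbol\delta})\ge\mathcal L_n(\boldsymbol\theta,\boldsymbol\delta^\pi)+1\}>0.
$$

So positivity of $\hat w$ does not suffice for (3). We do not know whether monotonicity can replace the floor.

## Appendix A. The Squared Error Loss

For Poisson data and loss $(\theta-\delta)^2$, BLMS minimize over rules $f$ the criterion $\|n^{-1}\sum_i\xi_f(Y_i)\|_\lambda^2$, where now

$$
\xi_f(y)=f(y)\mathbf e_{y+1}-y\,\mathbf e_y .
$$

In their notation $f(y)=y+h(y)$, and the bandwidth is reparametrized. The Bayes rule is $f^\pi(y)=\mathbb E(\theta\mid Y=y)=\delta^\pi(y+1)$.

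**Theorem 4.** *Assume (A2), and suppose $f^\pi$ is feasible with probability tending to one. For any data-driven bandwidth, $n^{-1}\|\hat{\boldsymbol f}-\boldsymbol f^\pi\|_1=O_p(\sqrt{\log n/n})$. If all feasible rules take values in $[0,B_n]$, the two average losses differ by $O_p(B_n\sqrt{\log n/n})$.*

By Lemma 2 and (7), $f^\pi$ obeys the cap $B_n=\log^2n$ on the sample with probability tending to one. With this cap, Theorem 4 gives the Poisson loss claim in Theorem 3B of BLMS. The maximum norm claim there fails by the proof of Proposition 1. We omit the Binomial case, where their formula divides by $a_{m+1}=0$.

## Appendix B. Proofs

### B.1 Proof of Lemma 1

By density it suffices to treat finitely supported $v$. The inequality $2|v(y)v(z)|\le v(y)^2+v(z)^2$ gives the upper bound, with $\beta^2=\sum_{j\in\mathbb Z}e^{-j^2/(2\max\Lambda)}$.

The kernel is the characteristic function of $N(0,1/\lambda)$ evaluated at $y-z$. Hence

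$$
\|v\|_\lambda^2=\sqrt{\frac\lambda{2\pi}}\int_{\mathbb R}\Big|\sum_yv(y)e^{ity}\Big|^2e^{-\lambda t^2/2}\,dt\ \ge\ \sqrt{2\pi\lambda}\;e^{-\lambda\pi^2/2}\,\|v\|_2^2,
$$

where we restricted the integral to $[-\pi,\pi]$ and used Parseval's identity. Let $\alpha^2$ be the minimum of the last coefficient over $\Lambda$. ∎

### B.2 Proof of Theorem 2

Suppose $w_p\in\mathcal W_n$. By (5), $\hat p\,(\hat w_\lambda-w_p)=\hat r_{w_p}-\hat r_{\hat w_\lambda}$. Lemma 1, the triangle inequality and the optimality of $\hat w_\lambda$ give

$$
\alpha\|\hat p\,(\hat w_\lambda-w_p)\|_2\le\|\hat r_{w_p}\|_\lambda+\|\hat r_{\hat w_\lambda}\|_\lambda\le2\|\hat r_{w_p}\|_\lambda\le2\beta\|\hat r_{w_p}\|_2. \tag{8}
$$

The right side does not involve $\lambda$. By (6) and Definition 2, $\hat r_{w_p}$ is an average of $n$ independent centered vectors, so

$$
\mathbb E\|\hat r_{w_p}\|_2^2\le\frac{1+\mathbb Ew_p(Y)^2}{n}.
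$$

The numerator is finite. In the Binomial model the support is finite. In the Poisson model $w_p(y)\le y/\delta^\pi(1)$ by monotonicity of $\delta^\pi$, and $\mathbb EY^2<\infty$. Markov's inequality and (C1) prove the first claim.

The claim at a fixed $y$ follows because $\hat p(y)\to p(y)>0$. Finally, if $\max_iY_i\le\tau_n$, the Cauchy–Schwarz inequality gives

$$
n^{-1}\|\hat{\boldsymbol w}_\lambda-\boldsymbol w_p\|_1=\sum_{y=1}^{\tau_n}\hat p(y)|\hat w_\lambda(y)-w_p(y)|\le\sqrt{\tau_n}\,\|\hat p\,(\hat w_\lambda-w_p)\|_2 .\qquad∎
$$

### B.3 Proof of Theorem 3

Coordinates with $Y_i=0$ contribute nothing. For the others, write $\hat w_i,w_i,\hat\delta_i,\delta_i$ for the values of $\hat w,w_p,\hat\delta,\delta^\pi$ at $Y_i$. These are functions of $\boldsymbol Y$, and

$$
D_i:=\ell(\theta_i,\hat\delta_i)-\ell(\theta_i,\delta_i)=(\hat\delta_i-\delta_i)\{(\hat\delta_i+\delta_i)/\theta_i-2\}.
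$$

By (4), $\mathbb E(\theta_i^{-1}\mid\boldsymbol Y)=1/\delta_i$. So whenever $\hat w_i>0$,

$$
|\hat\delta_i-\delta_i|+\mathbb E(|D_i|\mid\boldsymbol Y)\le|\hat\delta_i-\delta_i|\Big(4+\frac{\hat\delta_i}{\delta_i}\Big)=\nu_{Y_i}|\hat w_i-w_i|\Big(\frac4{\hat w_iw_i}+\frac1{\hat w_i^2}\Big). \tag{9}
$$

(a) With probability tending to one, $\nu_{Y_i}\le\tau_n$ and $\hat w_i,w_i\ge d_n$ for all these $i$, by (7), (C1) and (C2). The average of (9) is then at most $5\tau_nd_n^{-2}\,n^{-1}\|\hat{\boldsymbol w}-\boldsymbol w_p\|_1$. By Theorem 2, this is $O_p(d_n^{-2}\tau_n^{3/2}n^{-1/2})$.

(b) Theorem 2 gives $\max_{1\le y\le m}|\hat w(y)-w_p(y)|=O_p(n^{-1/2})$, and each $w_p(y)$ is a positive constant. So with probability tending to one all $\hat w_i\ge w_i/2$, and (9) is $O_p(n^{-1/2})$ uniformly in $i$.

In both cases, put $X=n^{-1}\sum_i|D_i|$. The bound on $\mathbb E(X\mid\boldsymbol Y)$ passes to $X$, because $\mathbb P(X>t)\le\mathbb E\min\{1,\mathbb E(X\mid\boldsymbol Y)/t\}$. ∎

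### B.4 Proof of Lemma 2

In the Poisson model, $p(y)/p(y-1)=\delta^\pi(y)/y\ge\delta^\pi(1)/y$. Hence $p(y)\ge p(0)\delta^\pi(1)^y/y!$. By (4) and Jensen's inequality,

$$
e^{\epsilon\delta^\pi(y)}\le\mathbb E(e^{\epsilon\theta}\mid Y=y-1)\le\frac{\mathbb Ee^{\epsilon\theta}}{p(y-1)}.
$$

Taking logarithms gives $\delta^\pi(y)\le Cy\log(y+1)$, which is the stated bound on $w_p$. By (7), with probability tending to one, $w_p\ge c/\log(\tau_n+1)\ge d_n$ at all positive observations.

In the Binomial model, $\min_{1\le y\le m}w_p(y)>0$. In both models $w_p(y)/\nu_y=1/\delta^\pi(y)$ is nonincreasing. ∎

### B.5 Proofs of Theorems 1 and 4

*Theorem 1.* Keeping only the term $Y=Y'=y$ in (A1) shows that $p(y)^2\|\xi_w(y)\|_\lambda^4$ is bounded in $y$. By Lemma 1, $p(y)\|\xi_w(y)\|_2^2\le B$ for some constant $B$. Hence $p(y)\|\xi_w(y)\|_2\le\sqrt{Bp(y)}$, which is summable by (7). Thus $r=\mathbb E\xi_w(Y)$ exists in $\ell^2$, and $\mathbb M_\lambda(w)=\|r\|_\lambda^2$.

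The truncated vector $\xi_w(Y)\mathbb I(Y\le\tau_n)$ has second moment at most $B(\tau_n+1)$. Its mean is within $\sum_{y>\tau_n}\sqrt{Bp(y)}=O(1/n)$ of $r$. With probability tending to one, its sample average equals $\hat r_w$. Therefore $\|\hat r_w-r\|_2=O_p(\sqrt{\tau_n/n})$. The theorem follows from

$$
\sup_\lambda\big|\|\hat r_w\|_\lambda^2-\|r\|_\lambda^2\big|\le\beta^2\|\hat r_w-r\|_2\big(2\|r\|_2+\|\hat r_w-r\|_2\big).\qquad∎
$$

*Theorem 4.* The vector $\xi_{f^\pi}(Y)$ is centered, because $p(y)f^\pi(y)=(y+1)p(y+1)$. Its second moment is at most $\mathbb E\theta^2+\mathbb EY^2<\infty$. The residuals of $\hat f$ and $f^\pi$ differ by a shift of $\hat p\,(\hat f-f^\pi)$. So (8) and the Cauchy–Schwarz step of Appendix B.2 give the first claim.

When $f^\pi$ is feasible, the $i$th loss difference has conditional absolute mean at most

$$
|\hat f_i-f_i^\pi|(\hat f_i+3f_i^\pi)\le4B_n|\hat f_i-f_i^\pi|.
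$$

Conclude as in Appendix B.3. ∎

### B.6 Proof of Proposition 1

We hide one bit in each of a sequence of remote atoms. Randomizing the bits and applying Fatou's lemma is a standard route to lower bounds at a fixed distribution; see Devroye et al. (1996, Chapter 7).

For $j\ge1$, let $b_j=100^j$ and let $q_j\propto e^{-b_j}$ sum to one. For $\sigma\in\{0,1\}^{\mathbb N}$, let $G_\sigma$ put mass $q_j$ at $t_j=b_j+\sigma_j$. Each $G_\sigma$ satisfies $\mathbb Ee^{\theta/2}<\infty$.

*The Bayes rule reveals the bit.* For $b_k-1\le s\le2b_k$, put $A_j(s)=q_je^{-t_j}t_j^s$. Then

$$
A_j(s)/A_k(s)\le e^{1+2(b_k-b_j)}(2b_j/b_k)^s.
$$

For $j<k$ this is at most $e^{4-b_k}$, since $2b_j/b_k<e^{-3}$. For $j>k$ it is at most $e^{1-b_j}$, since $1+\log(2x)\le x/2$ for $x=b_j/b_k\ge100$. Thus $\sum_jA_j(s)=A_k(s)\{1+O(ke^{-b_k})\}$. Uniformly in $\sigma$ and in $b_k\le y\le2b_k$, as $k\to\infty$,

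$$
\delta^\pi_\sigma(y)=\frac{\sum_jA_j(y)}{\sum_jA_j(y-1)}=b_k+\sigma_k+o(1). \tag{10}
$$

*The data do not reveal it.* Take $n=n_k=\lfloor1/q_k\rfloor$, and let $J_i$ be the index of the atom $\theta_i$. Let $E_k$ be the event that exactly one $i$ has $J_i=k$, and that $b_k\le Y_i<2b_k$ for this $i$. Since $nq_k(1-q_k)^{n-1}\to1/e$, the central limit theorem gives $\mathbb P_\sigma(E_k)\to1/(2e)$, uniformly in $\sigma$.

Let $\sigma'$ be $\sigma$ with its $k$th bit flipped. On $E_k$, the likelihood ratio of $(\boldsymbol J,\boldsymbol Y)$ under the two priors is $\{e^{-1}(1+1/b_k)^{Y_i}\}^{\pm1}\le e$. Put $F_{k,\sigma}=\{\|\boldsymbol T_{n_k}-\boldsymbol\delta^\pi_\sigma\|_\infty\ge1/4\}$. By (10), $E_k\subset F_{k,\sigma}\cup F_{k,\sigma'}$ for large $k$. Hence

$$
\mathbb P_\sigma(E_k)\le\mathbb P_\sigma(F_{k,\sigma})+e\,\mathbb P_{\sigma'}(F_{k,\sigma'}).
$$

Now average over independent fair bits. Since $2e(1+e)<21$, the mean of $\mathbb P_\sigma(F_{k,\sigma})$ is at least $1/21$ for large $k$. The reverse Fatou lemma yields a single $\sigma$ with $\limsup_k\mathbb P_\sigma(F_{k,\sigma})\ge1/21$.

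For the second statement, recall that $w_p(y)=y/\delta^\pi(y)$. By (10), on $E_k$ its values at $Y_i$ under $\sigma$ and $\sigma'$ differ by at least $\{1+o(1)\}/b_k$. Since $b_k\sim\log n_k$, the same argument applies with threshold $1/(4\log n_k)$. ∎

### B.7 Proof of Proposition 2

With probability tending to one, all of $0,\dots,m$ are observed. For $t\ge0$, the function $(1+t)\hat w_\lambda$ is feasible. Differentiating (5) at $t=0$ gives

$$
\langle\hat r_{\hat w_\lambda},\ \hat p\,\hat w_\lambda\rangle_\lambda\le0.
$$

The left side is a continuous function of $(\hat p,\hat w_\lambda,\lambda)$. By (6), its value at $(p,w_p,\lambda)$ is

$$
p(m)\sum_{y=1}^mp(y-1)\mathcal K_\lambda(y,m+1)>0.
$$

As $\Lambda$ is compact, the function is positive on a neighborhood of $(p,w_p)$ for all $\lambda$ at once. Since $\hat p\to p$, with probability tending to one every $\hat w_\lambda$ lies outside a fixed neighborhood of $w_p$. The map $w\mapsto\nu_y/w$ is a homeomorphism of $(0,\infty)$, so the same holds for $\hat\delta_\lambda$ and $\delta^\pi$.

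If $G$ is the point mass at $\theta_0$, then $\delta^\pi(y)=\theta_0$ for $y\ge1$. The excess loss is then $\theta_0^{-1}\sum_{y=1}^m\hat p(y)\{\hat\delta(y)-\theta_0\}^2$, which stays bounded away from zero. ∎

### B.8 Proof of Proposition 3

Here $p(y)=2^{-y-1}$ and $w_p(y)=2$ for $y\ge1$, so (C1) holds. Let $w^*$ minimize (5) without the floor, and put $R=n\hat r_{w^*}$. We show that an isolated pair of observations makes $w^*$ negative.

Let $Q_n$ count the indices $i$ for which the value $Y_i+1$ is unobserved. The empirical ratio $w(y)=\hat p(y-1)/\hat p(y)$ has $\|n\hat r_w\|_1=Q_n$. By optimality and Lemma 1, $\|R\|_2\le(\beta/\alpha)Q_n$. Moreover, for $n\ge2$,

$$
\mathbb EQ_n\le\sum_yn2^{-y-1}\exp\{-(n-1)2^{-y-2}\}=O(1).
$$

Fix $B$ with $\mathbb P(Q_n\le B)\ge3/4$ for all $n$.

Let $l=\lceil\log_2n\rceil$ and $z=l+D$, where the fixed integer $D\ge2$ is chosen below. Consider the event that one observation equals $z$, one equals $z+1$, and the other $n-2$ are at most $l$ and have $Q_{n-2}\le B$. Since $n\mathbb P(Y>l)\le1/2$, its probability is at least $n(n-1)p(z)p(z+1)/4$. This is bounded away from zero.

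On this event $Q_n\le B+1$, $R(z)=-w^*(z)$ and $R(z+2)=1$. Also $R$ vanishes outside $\{0,\dots,l+1\}\cup\{z,z+1,z+2\}$. Put $\rho=e^{-1/(2\lambda)}$. The normal equations at $z$ and $z+1$ give

$$
0=\langle R,\mathbf e_z-\rho\,\mathbf e_{z+1}\rangle_\lambda=-(1-\rho^2)\{w^*(z)+\rho^2\}+\gamma,
$$

where $\gamma$ collects the coordinates $y\le l+1$. By the Cauchy–Schwarz inequality,

$$
|\gamma|\le\frac\beta\alpha(B+1)\Big(\sum_{j\ge D-1}e^{-j^2/\lambda}\Big)^{1/2}.
$$

Choose $D$ so that this is below $\rho^2(1-\rho^2)$ for all $\lambda\in\Lambda$. Then $w^*(z)<0$.

The constrained minimizer must therefore touch the floor, since otherwise convexity would make it equal to $w^*$. So $\hat\delta_i\ge e^n$ for some $i$. With probability tending to one $\max_i\theta_i\le n$, and on both events $\mathcal L_n(\boldsymbol\theta,\hat{\boldsymbol\delta})\ge(e^n-n)^2/n^2$. By contrast, (4) gives $\mathbb E\mathcal L_n(\boldsymbol\theta,\boldsymbol\delta^\pi)=\mathbb E\theta-\mathbb E\delta^\pi(Y)\le1$, so the Bayes loss is $O_p(1)$. ∎
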